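# Concentration of measure does not imply the central limit theorem for stationary random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of the standard dimension-free concentration and covariance inequalities force the central limit theorem for a stationary field on $\mathbb Z^d$. Gaussian concentration and the Poincaré and logarithmic Sobolev inequalities do not. This holds in every dimension, even for three-wise independent signs whose constants are arbitrarily close to those of fair coins. Uniform log-concavity is not sufficient either. Among the covariance inequalities that pair the $\ell^p$ and $\ell^{p'}$ norms of Lipschitz constants, only the endpoint $\ell^1$–$\ell^\infty$ implies the theorem. There no rate of decay is needed, but any unbounded loss allows a counterexample.

*MSC:* 60F05, 60E15, 60G60.

## 1. Introduction

Consider a centred stationary field $(X_j)_{j\in\mathbb Z^d}$ and its sums $S_n$ over the cubes $\Lambda_n=\{1,\dots,n\}^d$. Weak dependence is often expressed by a functional inequality: Gaussian concentration, a spectral gap or a logarithmic Sobolev inequality. Each of these gives $\operatorname{Var}S_n=O(n^d)$ and controls all Lipschitz observables on that scale. We ask whether they also make the fluctuations Gaussian.

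The known results use an additional hypothesis or a different sum.

- For finite-range spin systems, a uniform logarithmic Sobolev inequality is equivalent to strong spatial mixing (Stroock & Zegarliński [24]). Bolthausen's theorem [4] then applies.
- Chazottes, Collet & Redig [10] use concentration to pass to the almost sure central limit theorem, but assume the ordinary one separately.
- In stochastic homogenization, functional inequalities give error estimates of the optimal order [15, 20]. Normality is proved under independence [2] or with second-order inequalities [9, 22].
- For log-concave laws, Klartag [18] shows that *most* weighted sums are nearly normal; see also [3]. This does not cover the sum with equal weights.

A second approach starts from a covariance inequality for Lipschitz functions and tests it on the characteristic functions of sums. Newman [21] did this for associated fields, and Bulinski & Suquet [7] for quasi-associated ones. Doukhan & Louhichi [13] and Doukhan & Wintenberger [14] did it for weakly dependent sequences. These results assume explicitly that dependence decays with distance.

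Theorems 2.1 and 2.2 answer the question negatively. Theorems 2.3 and 2.4 locate the exact boundary between the two approaches. We have not found the question stated as a formal conjecture, nor answered, in the literature. Our examples are not Markov fields, and we do not decide whether Gaussian concentration alone suffices for finite-range Gibbs measures.

The closest counterexamples we know concern other hypotheses. Janson [17] and Bradley & Pruss [5] treat limited independence, and Herrndorf [16] treats strong mixing. Superposing independent layers at different scales is a familiar device in such constructions. Here it has to be made compatible with an inequality that holds for all observables at once. We achieve this by placing the layers in almost disjoint frequency bands, so that their Lipschitz constants do not add up in $\ell^2$.

Section 2 contains the definitions and the results. Section 3 describes the multiscale fields and gives an application to random conductances. The proofs are in Section 4.

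## 2. Definitions and main results

### 2.1. Concentration and covariance assumptions

Our fields take values in $\{-1,1\}$ or in $\mathbb R$. A function is *local* if it depends on finitely many coordinates. We write $\delta_jf$ for its Lipschitz constant in the coordinate $j$.

For real values, $\nabla_jf$ is the partial derivative. For signs, $\nabla_jf=(f_{j,+}-f_{j,-})/2$, where $f_{j,\pm}$ is $f$ with the coordinate $j$ set to $\pm1$. We use the sup norm $|j|$ for sites and the Euclidean norm $|\theta|$ for frequencies.

**Definition.** The following inequalities are required to hold for all local Lipschitz functions $f,g$ of the field.

- Gaussian concentration:
$$\log \mathbb Ee^{f-\mathbb Ef}\le \tfrac K2\|\delta f\|_2^2. \tag{G}$$
- The logarithmic Sobolev inequality:
$$\mathbb E f^2\log\frac{f^2}{\mathbb Ef^2}=:\operatorname{Ent}(f^2)\le 2K\,\mathbb E\|\nabla f\|_2^2. \tag{LS}$$
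- The covariance inequality of exponent $p\in[1,\infty]$, with $1/p+1/p'=1$:
$$|\operatorname{Cov}(f,g)|\le K\|\delta f\|_p\|\delta g\|_{p'}. \tag{C$_p$}$$

**Remark.** Independent fair signs and independent standard normal variables satisfy all three with $K=1$. Inequality (LS) implies the Poincaré inequality $\operatorname{Var}f\le K\,\mathbb E\|\nabla f\|_2^2$, and hence (C$_2$). Asymmetric estimates of the type (C$_p$) appear in [8].

We call a centred field *asymptotically non-normal* if $\operatorname{Var}S_n\asymp n^d$ and no subsequence of $n^{-d/2}S_n$ converges in law to a normal distribution, degenerate or not. By the convergence of types, no other normalization then gives a non-degenerate normal limit along any subsequence.

### 2.2. Main results

**Theorem 2.1 (signs).** *For every $d\ge1$ and $\varepsilon>0$ there is a stationary $\{-1,1\}$-valued field $Y$ on $\mathbb Z^d$ with the following properties.*

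1. *It is a factor of an i.i.d. field, and any three of its variables are independent fair signs.*
2. *It satisfies (G) and (LS) with $K=1+\varepsilon$.*
3. *It satisfies (C$_p$) for every $1<p<\infty$, with a constant depending on $p$.*
4. *It is asymptotically non-normal.*

**Remark.** Here $\operatorname{Var}S_n=n^d$ exactly, and the variables $n^{-d/2}S_n$ are uniformly sub-Gaussian. So the failure comes neither from irregular variances nor from a lack of uniform integrability.

**Theorem 2.2 (log-concave fields).** *For every $d\ge1$ and $\varepsilon>0$ there is a centred, stationary, asymptotically non-normal real field on $\mathbb Z^d$ each of whose finite-dimensional marginals has a smooth density $e^{-V}$ with*
$$I\le D^2V\le(1+\varepsilon)I .$$

**Remark.** By the Bakry–Émery criterion (see [19]), this field satisfies (LS) and (G) with $K=1$. The same is true of every finite marginal after conditioning on some of its coordinates, or after tilting by an arbitrary external field.

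The endpoint $p=1$ behaves differently.

**Theorem 2.3 (the endpoint).** *Let $X$ be centred and stationary, with $\mathbb EX_0^2<\infty$, and suppose that it satisfies (C$_1$). Then the series $\sigma^2=\sum_j\mathbb EX_0X_j$ converges absolutely, and $n^{-d/2}S_n$ converges in law to $\mathcal N(0,\sigma^2)$.*

**Remark.** The proof is the method of Stein and Bolthausen [4], with the covariance inequality tested on characteristic functions as in [21, 13, 14]. The only additional observation is that (C$_1$) produces by itself the decay that this method needs.

Since (C$_p$) and (C$_{p'}$) are the same condition, Theorems 2.1 and 2.3 show that **(C$_p$) implies the central limit theorem if and only if $p\in\{1,\infty\}$.**

The last result shows that the endpoint tolerates no loss, and that the limit laws can have almost any shape. We write $W_2$ for the quadratic Wasserstein distance.

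**Theorem 2.4 (sharpness).** *Let $\omega:\mathbb N\to[1,\infty)$ be nondecreasing and unbounded. Let $\nu$ be a centred law of variance one, and let $\varepsilon>0$. For every $d\ge 1$ there is a centred stationary $\{-1,1\}$-valued field with $\operatorname{Var}S_n\asymp n^d$ and the following properties.*

1. *It satisfies (G), (LS) and every (C$_p$), $1<p<\infty$, with finite constants.*
2. *If $f$ and $g$ depend on a common set of diameter at most $r$, then*
$$|\operatorname{Cov}(f,g)|\le C\,\omega(r)\,\|\delta f\|_1\|\delta g\|_\infty .$$
3. *The laws $\nu_n$ of $S_n/\sqrt{\operatorname{Var}S_n}$ satisfy $\liminf_n W_2(\nu_n,\nu)\le\varepsilon$.*

## 3. Examples

### 3.1. Fields with a summable covariance kernel

Suppose that
$$|\operatorname{Cov}(f,g)|\le\sum_{j,l}\kappa(j-l)\,\delta_jf\,\delta_lg \tag{3.1}$$
for a summable function $\kappa$. Then (C$_p$) holds for all $p\in[1,\infty]$, by Young's inequality. This covers associated fields and Gaussian fields with absolutely summable covariances. Theorem 2.3 therefore contains Newman's theorem.

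The field of Theorem 2.1 satisfies (3.1) with $\kappa(j)=C(1+|j|)^{-d}$, which just fails to be summable.

### 3.2. Multiscale fields

Let $\mathcal K\subset\{0,1,2,\dots\}$ be a set of scales. For $k\in\mathcal K$, take independent fields $\xi^{(k)}$ of i.i.d. standard normal variables and integers $m_k$ with $c^{-1}2^k\le m_k\le c2^k$. Put
$$a_k=m_k^{-d/2}\mathbf 1_{\Lambda_{m_k}},\qquad \zeta^{(k)}=a_k*\xi^{(k)}.$$
The variables $\zeta^{(k)}_j$ are standard normal, with correlations
$$\rho_k(j)=\prod_{s=1}^d(1-|j_s|/m_k)_+,\qquad \sum_j\rho_k(j)=m_k^d .$$

Let $\varphi$ be smooth, bounded and Lipschitz, with $\mathbb E\varphi(\zeta_0^{(k)})=0$. Let $b_k$ be real even kernels whose Fourier transforms are smooth on the torus $[-\pi,\pi]^d$ and satisfy
$$\operatorname{supp}\hat b_k\subset\{c^{-1}2^{-k}\le|\theta|\le c2^{-k}\},\qquad |\partial^\alpha\hat b_k|\le c_\alpha2^{k(|\alpha|-d/2)}. \tag{3.2}$$
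Integration by parts gives, for every unit lattice vector $e$,
$$|b_k(j)|+2^k|b_k(j+e)-b_k(j)|\le C2^{-3kd/2}(1+2^{-k}|j|)^{-d-2}. \tag{3.3}$$
In particular $\|b_k\|_1\le C2^{-kd/2}$. We can therefore define a bounded stationary field by
$$Z=\sum_{k\in\mathcal K}b_k*\varphi(\zeta^{(k)}),\qquad |Z_j|\le C\sum_{k\in\mathcal K}2^{-kd/2}. \tag{3.4}$$

Take $\gamma>0$ with $|\gamma Z_0|\le1/2$. Let $Y_j=\operatorname{sign}(\gamma Z_j+u_j)$, where the $u_j$ are uniform on $[-1,1]$, independent of each other and of $Z$. Then $Y$ is a factor of an i.i.d. field. Given $Z$, the signs $Y_j$ are independent with means $\gamma Z_j$.

**Lemma 3.1.** *There is a constant $L$, independent of $\gamma$ and $\mathcal K$, such that:*

(a) *$Y$ satisfies (G) and (LS) with $K=1+2\gamma^2L^2$.*

(b) *$Y$ satisfies (C$_p$) for every $1<p<\infty$, and (3.1) with $\kappa(j)=C(1+|j|)^{-d}$.*

(c) *If $f$ and $g$ depend on a common set of diameter at most $r$, then*
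$$|\operatorname{Cov}(f,g)|\le C\big(1+\#\{k\in\mathcal K:2^k\le r\}\big)\|\delta f\|_1\|\delta g\|_\infty .$$

The proof is in Section 4.6.

### 3.3. Random conductances

Let $Y$ be the field of Theorem 2.1, and identify $\Lambda_n$ with the torus $(\mathbb Z/n\mathbb Z)^d$. Give the edge $(j,j+e_1)$ the conductance $1+\tau Y_j$, and all other edges the conductance $1$. Call these conductances $a_e$.

Let $\mathbf e$ equal $1$ on the edges in direction $e_1$ and $0$ on the others. The effective conductance is
$$\mathcal C_n=\min_\psi\sum_e a_e\,(\mathbf e+d\psi)_e^2,$$
where $d\psi$ is the lattice gradient of a function $\psi$ on the torus.

**Proposition 3.2.** *For all small enough $\tau>0$ we have $\operatorname{Var}\mathcal C_n\asymp n^d$, and no subsequence of $n^{-d/2}(\mathcal C_n-\mathbb E\mathcal C_n)$ has a normal limit.*

So a spectral gap or a logarithmic Sobolev inequality cannot replace independence in the central limit theorem for the effective conductance, even at small contrast. The proof is in Section 4.7.

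## 4. Proofs of the main results

The letters $c$ and $C$ denote positive constants that do not depend on $n$ or on the scale $k$.

### 4.1. Variances

A stationary field with covariances $(2\pi)^{-d}\int h(\theta)e^{ij\cdot\theta}d\theta$ is said to have spectral density $h$. Its normalized sum over $\Lambda_n$ has variance $\int hF_n$, where
$$F_n(\theta)=(2\pi n)^{-d}\Big|\sum_{j\in\Lambda_n}e^{ij\cdot\theta}\Big|^2$$
is the Fejér kernel. This is a probability density, and
$$F_n\le n^d,\qquad F_n\ge cn^d\ \text{ on }\{|\theta|\le1/n\},\qquad \int_{|\theta|\ge T/n}F_n\le C/T. \tag{4.1}$$

Fix a smooth nondecreasing function $u$, equal to $0$ on $[0,1]$ and to $\pi/2$ on $[2,\infty)$. For $\theta\in[-\pi,\pi]^d$ set
$$\chi_0(\theta)=\sin u(|\theta|),\qquad \chi_k(\theta)=\cos u(2^{k-1}|\theta|)\,\sin u(2^k|\theta|)\quad(k\ge1).$$
These functions are smooth on the torus, with $|\partial^\alpha\chi_k|\le C_\alpha2^{k|\alpha|}$.

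For $k\ge1$ the support of $\chi_k$ lies in $\{2^{-k}\le|\theta|\le2^{2-k}\}$. For all $k\ge0$ it lies in $\{2^{-k}\le|\theta|\le c_02^{-k}\}$, where $c_0=4\sqrt d$. For $k\ge 1$ we also have $\chi_k^2=\sin^2u(2^k|\theta|)-\sin^2u(2^{k-1}|\theta|)$, so that
$$\sum_{k\ge0}\chi_k^2(\theta)=1\qquad(\theta\ne0). \tag{4.2}$$

**Lemma 4.1.** *Define $k(n)$ by $4n\le2^{k(n)}<8n$. Then $v_n:=\int\chi_{k(n)}^2F_n\ge c$.*

*Proof.* The support of $\chi_{k(n)}$ lies in $\{|\theta|\le1/n\}$. By scaling, $\int\chi_k^2$ is a constant multiple of $2^{-kd}$ for $k\ge1$. Now apply (4.1). ∎

### 4.2. An obstruction to normality

**Lemma 4.2.** *Let $U_n$ and $V_n$ be independent and centred for each $n$. Suppose that*
$$\sup_n\mathbb EV_n^2<\infty,\qquad \inf_n\mathbb EU_n^2>0,\qquad \sup_n\mathbb Ee^{U_n^4}<\infty .$$
*Then no subsequence of $U_n+V_n$ converges in law to a normal distribution.*

*Proof.* Suppose that one does. Along a further subsequence, $(U_n,V_n)$ converges in law to an independent pair $(U,V)$ whose sum is normal. By Cramér's decomposition theorem, $U$ is normal or constant.

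Uniform integrability gives $\operatorname{Var}U>0$, and Fatou's lemma gives $\mathbb Ee^{U^4}<\infty$. No normal or constant variable has both properties. ∎

### 4.3. Proofs of Theorems 2.1 and 2.2

#### 4.3.1. Signs

In Section 3.2 take all the scales $k\ge0$, $\varphi=\sin$, and $m_k=\lceil2^k/(c_0\sqrt d)\rceil$. Since $\mathbb E\sin\zeta^{(k)}_0\sin\zeta^{(k)}_j=e^{-1}\sinh\rho_k(j)$, the field $\sin\zeta^{(k)}$ has spectral density
$$h_k(\theta)=e^{-1}\sum_j\sinh(\rho_k(j))\cos(j\cdot\theta).$$

If $\rho_k(j)\neq0$, then $|j|\le m_k-1<2^k/(c_0\sqrt d)$. Hence $|j\cdot\theta|\le1$ on the support of $\chi_k$. On that support,
$$h_k\ge e^{-1}\cos(1)\,m_k^d\ge c2^{kd},\qquad |\partial^\alpha h_k|\le C_\alpha2^{k(d+|\alpha|)} .$$
It follows that $\hat b_k=\chi_kh_k^{-1/2}$ satisfies (3.2).

The $k$th layer in (3.4) now has spectral density $\chi_k^2$. By (4.2), the variables $Z_j$ are uncorrelated and have variance one.

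Choose $\gamma<1$ so small that $|\gamma Z_0|\le1/2$ and $2\gamma^2L^2\le\varepsilon$. Lemma 3.1 gives assertions 2 and 3.

For distinct sites, $\mathbb EY_{j_1}\cdots Y_{j_s}=\gamma^s\,\mathbb EZ_{j_1}\cdots Z_{j_s}$. This vanishes for $s=2$. It also vanishes for $s=1$ and $s=3$, because $Z$ and $-Z$ have the same law. This proves assertion 1.

It remains to prove assertion 4. Put $T_n=n^{-d/2}\sum_{j\in\Lambda_n}Z_j$. Conditional independence and Taylor's formula give, for fixed $t$,
$$\mathbb E\big[e^{itn^{-d/2}S_n}\,\big|\,Z\big]=e^{it\gamma T_n}\exp\Big(-\frac{t^2}{2n^d}\sum_{j\in\Lambda_n}(1-\gamma^2Z_j^2)\Big)+O(n^{-d/2}).$$
The field $Z$ is ergodic, so $n^{-d}\sum_{\Lambda_n}Z_j^2\to1$. Thus $n^{-d/2}S_n$ has the same limit laws along subsequences as
$$\gamma T_n+\sqrt{1-\gamma^2}\,N,$$
where $N$ is an independent standard normal variable.

Let $U_n$ be the contribution of the layer $k(n)$ to $\gamma T_n$. It is independent of the rest of this expression. It satisfies
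$$|U_n|\le\gamma n^{d/2}\|b_{k(n)}\|_1\le C,\qquad \mathbb EU_n^2=\gamma^2v_n\ge c .$$
Lemma 4.2 completes the proof. ∎

#### 4.3.2. Log-concave fields

We use the following results of Brascamp & Lieb [6, Theorems 4.3 and 5.1]. Let a random vector have density $e^{-V}$ with $D^2V\ge I$.

- Its orthogonal projections have the same property.
- The absolute central moments of order $q\ge1$ of each linear form are at most their values under the standard Gaussian law.

We first work on the torus $(\mathbb Z/M\mathbb Z)^d$. Let $P_k$ be the Fourier multiplier with symbol $\chi_k$. Only finitely many $P_k$ are nonzero, and $\sum_kP_k^2\le I$. Take independent vectors $\xi^{(k)}$ with densities proportional to $e^{-V_k}$, where
$$V_k(x)=\tfrac12\|x\|_2^2+2^{kd}\sum_j(P_kx)_j^4 .$$
The fields $Z^{(k)}=P_k\xi^{(k)}$ are stationary and centred.

*Moments.* Under the standard Gaussian law, $(P_kx)_j$ has variance $M^{-d}\sum_\theta\chi_k(\theta)^2$, the sum being over the dual lattice. At most $C(M2^{-k})^d$ terms are nonzero, because $\chi_k(0)=0$. Therefore
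$$\mathbb E(Z^{(k)}_j)^2\le C2^{-kd},\qquad \mathbb E(Z^{(k)}_j)^4\le C2^{-2kd}. \tag{4.3}$$

*A lower bound for the variance.* By stationarity and (4.3),
$$\mathbb ED^2V_k=I+12\cdot2^{kd}\,\mathbb E(Z^{(k)}_0)^2\,P_k^2\le CI .$$
The Cramér–Rao inequality gives $\operatorname{Cov}(\xi^{(k)})\ge(\mathbb ED^2V_k)^{-1}\ge cI$.

Now let $k=k(n)$ and $U_n=n^{-d/2}\sum_{j\in\Lambda_n}Z_j^{(k)}$. Then
$$\mathbb EU_n^2\ge c\,n^{-d}\|P_k\mathbf 1_{\Lambda_n}\|_2^2\longrightarrow c\,v_n\qquad(M\to\infty). \tag{4.4}$$

*Tails.* By Jensen's inequality and $n\le2^k$,
$$U_n^4\le n^d\sum_{j\in\Lambda_n}(Z_j^{(k)})^4\le Q:=2^{kd}\sum_{j\in\Lambda_n}(Z_j^{(k)})^4 .$$
Let $\mathbb E_s$ refer to the potential $V_k-sQ$, for $0\le s\le1$. This potential is still even, and its Hessian is at least $I$. So (4.3) also holds under $\mathbb E_s$, and
$$\log\mathbb Ee^{U_n^4}\le\log\mathbb Ee^Q=\int_0^1\mathbb E_sQ\,ds\le C\,2^{kd}n^d2^{-2kd}\le C. \tag{4.5}$$

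*The field.* Let $G$ be an independent field of i.i.d. standard normal variables, choose $\gamma\in(0,1)$ with $(1-\gamma^2)^{-1}\le1+\varepsilon$, and put
$$X=\sqrt{1-\gamma^2}\,G+\gamma\sum_kZ^{(k)}. \tag{4.6}$$

The vector $(G,\xi^{(0)},\xi^{(1)},\dots)$, restricted to the scales with $P_k\ne0$, has a potential with Hessian at least $I$. Any finite marginal of $X$ is its image under a surjective linear map $A$ with $AA^*\le I$. Such a map is an orthogonal projection followed by an invertible contraction. Hence the marginal has a density $e^{-V}$ with $D^2V\ge I$.

This density is also a convolution with a Gaussian density of covariance $(1-\gamma^2)I$. Therefore $D^2V\le(1-\gamma^2)^{-1}I$.

*Infinite volume.* Extend the fields periodically to $\mathbb Z^d$. By (4.3), along a subsequence $M\to\infty$ they converge jointly in law to independent stationary fields $Z^{(k)}$. The series in (4.6) converges in $L^2$, uniformly in $M$. The bounds (4.4) and (4.5) pass to the limit, by uniform integrability and Fatou's lemma.

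The finite-dimensional densities of $X$ converge pointwise, because they are convolutions with a fixed Gaussian density. So the two Hessian bounds also pass to the limit.

Finally, $(1-\gamma^2)n^d\le\operatorname{Var}S_n\le n^d$. The variable $\gamma U_n$ is an independent summand of $n^{-d/2}S_n$. Lemmas 4.1 and 4.2 show that $X$ is asymptotically non-normal. ∎

### 4.4. Proof of Theorem 2.3

#### 4.4.1. Auxiliary estimates

Apply (C$_1$) to $f=X_0$ and to finite sums $g=\sum\pm X_j$. This gives $\sum_j|\mathbb EX_0X_j|\le K$.

Next, let $f$ be local and Lipschitz, and let $F$ be the sum of its translates over $\Lambda_n$. Then $\|\delta F\|_1\le n^d\|\delta f\|_1$ and $\|\delta F\|_\infty\le\|\delta f\|_1$. Hence $\operatorname{Var}F=O(n^d)$, and $X$ is ergodic.

Define $\vartheta(r)$ as the supremum of $|\operatorname{Cov}(X_0,g)|$ over local $g$ with $\|\delta g\|_\infty\le1$ that depend only on sites $|j|>r$. We claim that
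$$\vartheta(r)\longrightarrow0\qquad(r\to\infty). \tag{4.7}$$

The function $\vartheta$ is nonincreasing. If (4.7) fails, we can choose successively local functions $g_1,g_2,\dots$ on disjoint sets of sites, with $\|\delta g_s\|_\infty\le1$ and $\operatorname{Cov}(X_0,g_s)\ge c>0$. Then $\|\delta(g_1+\dots+g_m)\|_\infty\le1$, and (C$_1$) gives $mc\le K$ for every $m$. This is impossible.

#### 4.4.2. Main terms

Put $W=n^{-d/2}S_n$ and $\phi_n(t)=\mathbb Ee^{itW}$. Fix $r$, and let $T_j$ be the sum of the $X_l$ over $l\in\Lambda_n$ with $|l-j|\le r$. We have
$$\phi_n'(t)=in^{-d/2}\sum_{j\in\Lambda_n}\mathbb EX_je^{it(W-n^{-d/2}T_j)}+in^{-d/2}\sum_{j\in\Lambda_n}\mathbb E\,e^{itW}X_j\big(1-e^{-itn^{-d/2}T_j}\big).$$

In the first sum, the $j$th exponential depends only on sites at distance more than $r$ from $j$. Its Lipschitz constants are at most $|t|n^{-d/2}$. Treating real and imaginary parts separately, we bound the first term by $2|t|\vartheta(r)$.

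In the second sum we use $1-e^{-ix}=ix+O(|x|\wedge x^2)$. Let $\bar T=\sum_{|l|\le r}|X_l|$. The total remainder is at most
$$C\,\mathbb E\Big[|X_0|\big(|t|\bar T\wedge t^2n^{-d/2}\bar T^2\big)\Big],$$
which tends to zero by dominated convergence. By the ergodic theorem, $n^{-d}\sum_jX_jT_j$ converges in $L^1$ to $\sigma_r^2=\sum_{|l|\le r}\mathbb EX_0X_l$.

Consequently, locally uniformly in $t$,
$$|\phi_n'(t)+t\sigma_r^2\phi_n(t)|\le2|t|\vartheta(r)+o(1).$$
Letting $r\to\infty$ and using (4.7), we find that $\phi_n'+t\sigma^2\phi_n\to0$ locally uniformly. Since $\phi_n(0)=1$, it follows that $\phi_n(t)\to e^{-\sigma^2t^2/2}$. ∎

### 4.5. Proof of Theorem 2.4

The law $\nu$ is the image of a standard normal variable $N$ under a square integrable function. So we can choose $\varphi$ smooth, bounded and Lipschitz, with $\mathbb E\varphi(N)=0$, such that the law of $\varphi(N)$ is within $\varepsilon/4$ of $\nu$ in $W_2$.

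Let $R$ be a large power of two, to be fixed below. Take a smooth radial function $\beta$ with $0\le\beta\le1$, equal to one on $\{1/R\le|\theta|\le R\}$ and supported in $\{1/(2R)\le|\theta|\le2R\}$. In Section 3.2, set
$$m_k=2^k,\qquad \hat b_k(\theta)=R^{1+d/2}\,2^{-kd/2}\beta(2^k\theta),\qquad\gamma=1 .$$

Choose an infinite set $\mathcal K$ such that:

- the gaps between its consecutive elements tend to infinity;
- $\#\{k\in\mathcal K:2^k\le r\}\le\omega(r)$ for all $r$;
- $\min\mathcal K$ is so large that $2R2^{-k}<\pi$ on $\mathcal K$ and, by (3.4), $|Z_0|\le1/2$.

Lemma 3.1 gives assertions 1 and 2, and also $\operatorname{Var}S_n=O(n^d)$. Conditioning on $Z$ gives $\operatorname{Var}S_n\ge\frac34n^d$.

Now let $k\in\mathcal K$ be large, $n=2^k/R$ and $\eta=\varphi(\zeta^{(k)})$. With constants depending only on $\varphi$ and $d$, the spectral density of $\eta$ is at most $C2^{kd}$, and
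$$\mathbb E(\eta_j-\eta_0)^2\le C(1-\rho_k(j))\le C|j|2^{-k}. \tag{4.8}$$

The bound on the density shows that $\{|\theta|\le2^{-k}/R\}$ has spectral mass at most $CR^{-d}$.

For the high frequencies, average (4.8) over a cube of side $\lceil2\pi\sqrt d\,2^k/R\rceil$. On $\{|\theta|\ge R2^{-k}\}$ the average of $1-\cos(j\cdot\theta)$ over this cube is at least $1/2$. So this set has spectral mass at most $C/R$.

Thus filtering $\eta$ by $\beta(2^k\theta)$ changes each $\eta_j$ by at most $CR^{-1/2}$ in $L^2$. Using (4.8) once more, the contribution $U_n$ of the layer $k$ to $n^{-d/2}\sum_{\Lambda_n}Z_j$ satisfies
$$\|U_n/R-\eta_0\|_2\le CR^{-1/2}.$$

For fixed $R$, the other layers together have a bounded spectral density. It is supported where $n|\theta|\le1/T_k$ or $n|\theta|\ge T_k$, with $T_k\to\infty$. By (4.1), their contribution tends to zero in $L^2$. Finally, $n^{-d/2}\sum_{\Lambda_n}(Y_j-Z_j)$ has $L^2$ norm at most one.

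Altogether,
$$\limsup_{k\in\mathcal K,\ k\to\infty}\Big\|\frac{S_n}{Rn^{d/2}}-\eta_0\Big\|_2\le CR^{-1/2}+R^{-1},$$
and we fix $R$ so that this is at most $\varepsilon/4$. Since $\nu$ has variance one, standardizing a centred variable at most doubles its $W_2$ distance to $\nu$. This proves assertion 3. ∎

### 4.6. Proof of Lemma 3.1

We use three standard facts about functions of independent standard normal variables $\xi$, with gradient $D$ (see [19]). They extend to countably many variables by approximation. The first two are (LS) with $K=1$ and the bound $\log\mathbb Ee^{F-\mathbb EF}\le\frac12\sup\|DF\|_2^2$. The third is
$$\operatorname{Cov}(F,G)=\int_0^1\mathbb E\langle DF(\xi),DG(\xi^t)\rangle\,dt,\qquad \xi^t=t\xi+\sqrt{1-t^2}\,\xi', \tag{4.9}$$
where $\xi'$ is an independent copy of $\xi$.

#### 4.6.1. The Lipschitz constant

Let $J$ be the Jacobian of the map $(\xi^{(k)})_k\mapsto Z$. The $k$th component of $J^*w$ is
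$$\check a_k*\big(\varphi'(\zeta^{(k)})\,(b_k*w)\big),\qquad\text{where }\check a_k(j)=a_k(-j).$$
We have $\|a_k\|_1=m_k^{d/2}$. By (3.2), the functions $m_k^d|\hat b_k|^2$ are uniformly bounded, and their supports have bounded overlap. Plancherel's identity gives
$$\|J^*w\|_2^2\le\|\varphi'\|_\infty^2\sum_km_k^d\|b_k*w\|_2^2\le L^2\|w\|_2^2 . \tag{4.10}$$
This is the step at which the separation of the frequency bands is essential.

#### 4.6.2. Concentration

For a local function $f$ of $Y$, put $F(Z)=\mathbb E[f\mid Z]$. Then
$$\partial_jF=\gamma\,\mathbb E[\nabla_jf\mid Z],\qquad |\partial_jF|\le\gamma\,\delta_jf. \tag{4.11}$$

The bounded differences inequality gives $\mathbb E[e^{f-F}\mid Z]\le e^{\|\delta f\|_2^2/2}$. By (4.10) and (4.11), $\mathbb Ee^{F-\mathbb EF}\le e^{\gamma^2L^2\|\delta f\|_2^2/2}$. Together these give (G).

For (LS) we decompose the entropy over the mixture of product measures, as Bauerschmidt & Bodineau do in [1]. Assume $f\not\equiv0$ and let $h(Z)=\mathbb E[f^2\mid Z]^{1/2}$. Then
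$$\operatorname{Ent}(f^2)=\mathbb E\operatorname{Ent}(f^2\mid Z)+\operatorname{Ent}(h^2).$$

A sign of mean $m$ satisfies (LS) with constant $(1-m^2)\operatorname{artanh}(m)/m\le1$; see [12, Theorem A.2]. By tensorization, the first term is at most $2\,\mathbb E\|\nabla f\|_2^2$.

For the second term, note that $\nabla_j(f^2)=(f_{j,+}+f_{j,-})\nabla_jf$. Each value of $Y_j$ has conditional probability at least $1/4$, so $\mathbb E[(f_{j,+}+f_{j,-})^2\mid Z]\le8h^2$. Applying (4.11) to $f^2$ and using the Cauchy–Schwarz inequality, we get
$$|\partial_jh|^2\le2\gamma^2\,\mathbb E[(\nabla_jf)^2\mid Z].$$
The Gaussian logarithmic Sobolev inequality and (4.10) yield $\operatorname{Ent}(h^2)\le4\gamma^2L^2\,\mathbb E\|\nabla f\|_2^2$. This proves (a).

#### 4.6.3. Covariances

Let $G(Z)=\mathbb E[g\mid Z]$. Decomposing into martingale differences under the conditional product measure gives
$$|\operatorname{Cov}(f,g\mid Z)|\le\sum_j\delta_jf\,\delta_jg .$$
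By (4.9), $\operatorname{Cov}(F,G)$ is an average of terms $\langle w,Tw'\rangle$. Here $T=J(\xi)J(\xi^t)^*$, and (4.11) gives $|w_j|\le\gamma\delta_jf$ and $|w_j'|\le\gamma\delta_jg$. It remains to bound $T$ uniformly in $\xi$ and $\xi^t$.

By (4.10), the norm of $T$ on $\ell^2$ is at most $L^2$. Its kernel is $\sum_kT_k$, where
$$T_k(j,l)=\sum_{x,y}b_k(j-x)\,\varphi'(\zeta_x^{(k)})\,\rho_k(x-y)\,\varphi'(\zeta_y^{(k),t})\,b_k(y-l)$$
and $\zeta^{(k),t}$ is built from $\xi^t$. It follows from (3.3) that
$$|T_k(j,l)|\le C2^{-kd}(1+2^{-k}|j-l|)^{-d-2}. \tag{4.12}$$
The first differences of $T_k$ in either variable satisfy the same bound with an extra factor $2^{-k}$.

Summing over $k$, we obtain $|T(j,l)|\le C(1+|j-l|)^{-d}$, with first differences at most $C(1+|j-l|)^{-d-1}$. The first bound gives (3.1).

The Calderón–Zygmund theorem on $\mathbb Z^d$ (see [11]) states that an operator bounded on $\ell^2$, whose kernel satisfies these two bounds, is bounded on $\ell^p$ for every $1<p<\infty$. Its norm depends only on $p$, $d$ and the constants above. This proves (b).

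Finally, (4.12) gives
$$\sum_{l:\,|l-j|\le r}|T_k(j,l)|\le C\min\big(1,(r+1)^d2^{-kd}\big).$$
Summing over $k\in\mathcal K$ proves (c). ∎

### 4.7. Proof of Proposition 3.2

Let $E=\mathbf e+d\psi$ be the minimizing field, and let $\Pi$ be the orthogonal projection onto gradients. Since $\Pi(aE)=0$ and $\Pi\mathbf e=0$, we have $d\psi=-\Pi((a-1)E)$.

The operator $\Pi$ is bounded on $\ell^q$ for $1<q<\infty$, uniformly in $n$. This is the discrete Calderón–Zygmund estimate, which follows from the Marcinkiewicz multiplier theorem and transference to the torus [23]; compare [2]. For small $\tau$ we deduce that
$$\|d\psi\|_q\le C\tau n^{d/q},\qquad q=2,4. \tag{4.13}$$

Change the conductance of one edge $e$ by $s=\pm2\tau$. Let $a'$ be the new conductances and $E'$ the new minimizer. Since $E'-E$ is a gradient, $\mathcal C_n$ changes by $sE_eE'_e$, and
$$\langle a'(E'-E),E'-E\rangle=-sE_e(E'-E)_e .$$
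Hence $|E'_e-E_e|\le C\tau|E_e|$. For $e=(j,j+e_1)$ this gives $\nabla_j\mathcal C_n=\tau E_e^2(1+O(\tau))$.

By (4.13), with sums over the edges in direction $e_1$,
$$\sum_j|\nabla_j(\mathcal C_n-\tau S_n)|^2\le C\tau^2\sum_e(E_e^2-1)^2+C\tau^4\sum_eE_e^4\le C\tau^4n^d .$$
The Poincaré inequality now shows that $(\mathcal C_n-\mathbb E\mathcal C_n)/(\tau n^{d/2})$ is within $C\tau$ of $n^{-d/2}S_n$ in $L^2$. In particular $\operatorname{Var}\mathcal C_n\asymp n^d$ for small $\tau$.

The limit laws of $n^{-d/2}S_n$ form a weakly compact set. By Theorem 2.1 it is disjoint from the closed set of normal laws, degenerate ones included. The two sets are therefore at positive Lévy–Prokhorov distance, and the result follows for small $\tau$. ∎
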